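\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb R}
\def\p{\partial}
\def\X{\mathcal X}
\def\E{\mathcal E}
\def\G{\mathcal G}
\def\V{\mathcal V}
\def\HH{\mathcal H}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\pair}[1]{\left\langle #1 \right\rangle}
\newcommand{\norm}[1]{\left\|#1 \right\|}

\begin{document}
\title{Passive imaging with a hidden white noise source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In passive imaging a medium is probed by noise that the observer neither controls nor sees. We consider the equation $\p_t^2u-\Delta_gu=\chi_0(t)\kappa(x)W$ on $\R^{1+n}$, $n\ge3$. Here $W$ is white noise, $\chi_0$ is a fixed function that switches the noise on, and $g$ is a non-trapping metric. Outside a ball, $g$ is Euclidean and $\kappa$ vanishes. Inside it, both are unknown. The wave is recorded on an arbitrarily small open set outside the ball. We prove that one record distinguishes $(g,\kappa^2)$ almost surely from any given pair that is not isometric to it, in the sense that the two laws are mutually singular. The only condition on $\kappa$ is that the support of $d\kappa$ is non-empty and has connected complement. Thus the source may be arbitrarily small and buried in the unknown medium. The uniqueness theorem of Helin, Lassas, Oksanen and Saksala for this equation requires the noise to act on the receivers. We also show that a record of finite length is enough when the noise fills the ball and the receivers surround it.
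\end{abstract}
\maketitle

\section{Introduction}

Ambient noise imaging tries to reconstruct a medium from waves that nobody has sent on purpose. In applications the noise is produced far from the instruments, at places and with strengths that are not known. Ocean swell, for instance, shakes the sea floor and is recorded inland. The medium and the source must then be found together, from one record.

Helin, Lassas, Oksanen and Saksala \cite{HLOS} showed that one realization of a wave driven by white noise determines a Riemannian metric exactly, with no asymptotic regime. They assume that the noise acts on the receiver set itself. This is essential in their proof, which is built on test waves supported in that set. In the present paper the receivers lie in a quiet region and the source is hidden somewhere in the medium. Our results hold in every dimension $n\ge 3$, and the case of main interest is $n=3$.

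Let $B\subset\R^n$ be an open Euclidean ball centred at the origin. Fix a bounded measurable function $\chi_0:\R\to\R$ with
$$
\chi_0(t)=0\quad\text{for } t<0,\qquad \chi_0(t)=1\quad\text{for } t>1 .
$$
This allows both the smooth cutoffs of \cite{HLOS} and the Heaviside function. By a \emph{model} we mean a pair $(g,\kappa)$, where $g$ is a smooth non-trapping Riemannian metric on $\R^n$ that is Euclidean outside $B$, and $\kappa$ is a smooth real function vanishing outside $B$. Non-trapping means that the lengths of the geodesic segments contained in $\overline B$ are bounded. Each model defines a random wave by
\begin{equation}\label{eq:wave}
\p_t^2u-\Delta_gu=\chi_0(t)\kappa(x)W\quad\text{in }\R^{1+n},\qquad u=0\quad\text{for }t<0,
\end{equation}
where $W$ is Gaussian white noise with respect to $dt\,dV_g$. Using the Lebesgue measure instead only multiplies $\kappa$ by $|g|^{1/4}$.

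Let $\X\subset\R^n\setminus\overline B$ be open and non-empty, and let $0<T\le\infty$. The \emph{record} is $u|_{(0,T)\times\X}$. For two models $(g_j,\kappa_j)$, $j=1,2$, we write $\mu_j^T$ for the laws of their records. We call the models \emph{isometric} if there is a diffeomorphism $\Psi$ of $\R^n$ such that
$$
\Psi=\mathrm{id}\ \text{ outside }B,\qquad \Psi^*g_2=g_1,\qquad \kappa_2^2\circ\Psi=\kappa_1^2 .
$$
Isometric models have the same law. Our main result says that this is the only ambiguity.

\begin{theorem}\label{th:main}
Let $n\ge3$ and let $\X\subset\R^n\setminus\overline B$ be any non-empty open set. Let $(g_1,\kappa_1)$ and $(g_2,\kappa_2)$ be models, and suppose that
\begin{equation}\label{eq:hyp}
\kappa_1\not\equiv0\quad\text{and}\quad \R^n\setminus\supp(d\kappa_1)\ \text{is connected}.
\end{equation}
Then either the two models are isometric, or $\mu_1^\infty$ and $\mu_2^\infty$ are mutually singular.
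\end{theorem}

Condition \eqref{eq:hyp} says that the source region encloses no cavity and that $\kappa_1$ is not constant on any open part of it. It does not involve the metric. It holds for a generic smooth function supported in a given closed ball, or in a given finite union of disjoint closed balls, however small. No such condition is imposed on $\kappa_2$. The metric is determined everywhere, although most geodesics may miss the source.

\begin{corollary}\label{cor:single}
Consider any countable family of pairwise non-isometric models satisfying \eqref{eq:hyp}. With probability one, a single record $u|_{(0,\infty)\times\X}$ determines which of them produced it. So do the empirical correlations
$$
C_T(t_1,x_1,t_2,x_2)=\frac1T\int_0^Tu(t_1+s,x_1)u(t_2+s,x_2)\,ds,\qquad T>0,
$$
regarded as distributions on $((0,\infty)\times\X)^2$.
\end{corollary}

The first step of the proof uses only a finite time interval. It gives a result of separate interest, in which there is no long time averaging.

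\begin{theorem}\label{th:finite}
Let $\X=\{x:0<\dist(x,B)<\delta\}$ for some $\delta>0$. Let $(g_j,\kappa_j)$, $j=1,2$, be any two models, let $L$ bound the lengths of their geodesic segments in $\overline B$, and let $T>L+1$. Suppose that $\mu_1^T$ and $\mu_2^T$ are not mutually singular. Then there is a Riemannian isometry
$$
\psi:\big(\{d(\kappa_1^2)\ne0\},g_1\big)\to\big(\{d(\kappa_2^2)\ne0\},g_2\big)
$$
with $\kappa_2^2\circ\psi=\kappa_1^2$. If $\supp(d\kappa_1)=\overline B$, then the two models are isometric.
\end{theorem}

Neither theorem excludes conjugate points or asks for a convex foliation.

We should say what is not proved. The exceptional null set in Theorem \ref{th:main} depends on the pair of models. Unlike \cite{HLOS}, we do not construct one estimator that works for all models at once. We use the beginning of the record as well as its long time behaviour, and we take $\chi_0$ to be known, although the time of onset may be unknown (Remark \ref{rem:onset}). We do not decide whether $\lim_{T\to\infty}C_T$ alone suffices when $n=3$, or whether the connectedness in \eqref{eq:hyp} can be dropped.

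\subsection{Outline of the paper}
In Section \ref{sec:direct} we turn the assumption that the laws are not singular into a comparison between deterministic waves in the two media. In Section \ref{sec:high} we test this comparison on Gaussian beams. This gives $\kappa^2$ as a function on phase space, and a symplectic argument then recovers the geometry of the source region. Theorem \ref{th:finite} is proved there.

In Section \ref{sec:reduction} we use causality. The waves seen in the source region in the two models are shown to differ by one unitary operator $U_0$, which acts on the space of innovations and does not depend on the frequency. The main observation is that each innovation is given by a distribution supported in the source region. In Section \ref{sec:det} we show that on these distributions $U_0$ acts as the identity plus an operator of order $-1$, and that this forces $U_0=I$. The problem is thereby reduced to an active experiment with sources and receivers both placed in the hidden region. The appendix states the known results that we use.

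\subsection{Previous literature}
The closest work is \cite{HLOS}. We take the equation from there, and our last step uses the deterministic theorem of that paper. The asymptotic theory of noise correlations is presented in \cite{GP}. At high frequencies the covariance of the field is an integral of the source power along rays, see Colin de Verdi\`ere \cite{CdV}. Our Proposition \ref{prop:symbol} rests on a computation of this kind.

Other exact uniqueness results use more information than we have here. In \cite{AHN} the medium is spherically symmetric, and the correlations are assumed to give the imaginary part of the Green function. M\"uller and Hohage \cite{MH} recover a potential in the presence of unknown interior sources, from covariances on two surfaces and under a nondegeneracy condition on exterior sources. In \cite{LLM} one realization gives the strength of a random source, and the potential is found from active measurements. Feizmohammadi and Krupchyk \cite{FK} recover a potential on a known manifold from one passive measurement, under geometric conditions on the observation set. In \cite{ISTU} a wave speed is recovered from an unlabelled collection of waves generated by point sources. We know of no earlier uniqueness theorem for a general smooth metric on $\R^3$ in which unknown noise sources lie inside the medium and away from the receivers.

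Separating sources from receivers is a real difficulty even when the sources are controlled \cite{LO}. Ylinen \cite{Y} has constructed non-isometric closed manifolds with the same source-to-solution map between two disjoint sets. Noise placed in the source set then gives records with the same law. So Theorem \ref{th:main} has no analogue for all closed manifolds.

The uniqueness of a causal spectral factor up to a constant unitary operator is classical in prediction theory \cite{WM}. We use it in the form given by Lax and Phillips \cite{LP}. Spectral factorization was proposed as an imaging tool by Rickett and Claerbout \cite{RC}.

\section{The stochastic direct problem}\label{sec:direct}

Fix two models. We write $\Delta_j$, $dV_j$ and $d_j$ for the Laplacian, the volume and the distance of $g_j$, and set
$$
\Box_j=\p_t^2-\Delta_j,\qquad P_j=(-\Delta_j)^{1/2},\qquad \HH_j=L^2(\R^{1+n},dt\,dV_j).
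$$
Function spaces are complex, and inner products are linear in the first argument.

For $F\in C_0^\infty(\R^{1+n})$, let $v_j^F$ be the solution of $\Box_jv=F$ that vanishes for large $t$. The solution of \eqref{eq:wave} is the generalized random field
$$
\pair{u_j,F}=\pair{W,\chi_0\kappa_jv_j^F},\qquad F\text{ real}.
$$
Here $\chi_0\kappa_jv^F_j$ is bounded and compactly supported. Thus $\mu_j^T$ is the centred Gaussian measure on $\mathcal D'((0,T)\times\X)$ with variance form $\|\chi_0\kappa_jv_j^F\|_{\HH_j}^2$.

Let $\G(\X,T)$ be the closure in $\HH_1\oplus\HH_2$ of the pairs
$$
(\chi_0\kappa_1v_1^F,\ \chi_0\kappa_2v_2^F),\qquad F\in C_0^\infty((0,T)\times\X).
$$

\begin{lemma}\label{lem:FH}
Suppose that $\mu_1^T$ and $\mu_2^T$ are not mutually singular.
\begin{enumerate}
\item[(a)] There is $C>0$ such that $C^{-1}\norm{w_1}\le\norm{w_2}\le C\norm{w_1}$ for all $(w_1,w_2)\in\G(\X,T)$.
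\item[(b)] If $(w_{1,m},w_{2,m})\in\G(\X,T)$ tends weakly to zero, then $\norm{w_{1,m}}^2-\norm{w_{2,m}}^2\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Complexify the conclusion of Theorem \ref{th:FH} and pass to the closure. For (b), recall that Hilbert--Schmidt operators are compact.
\end{proof}

This lemma is the only probabilistic input. We next restate it in terms of solutions of the homogeneous equation.

Let $\E$ be the completion of the Cauchy data $a=(a_0,a_1)\in C_0^\infty(\R^n)^2$ in the energy norm
$$
\norm a_j^2=\int\big(|\nabla a_0|_{g_j}^2+|a_1|^2\big)dV_j .
$$
The two norms are equivalent. The wave group $Z_j(t)$ is unitary for $\norm\cdot_j$ and has generator $A_ja=(a_1,\Delta_ja_0)$. The domain $\E^p$ of $A_j^p$ consists of the data with $\nabla a_0,a_1\in H^p$, and does not depend on $j$. The space $C_0^\infty(\R^n)^2$ is dense in each $\E^p$.

We use two consequences of local energy decay (Theorem \ref{th:LED}). By density, for every $a\in\E$ the energy of $Z_j(t)a$ in a compact set tends to zero. If $a$ is smooth and compactly supported, we can apply the theorem to each $A_j^pa$ and use elliptic regularity. This shows that every derivative of positive order of the wave with data $a$ is $O(|t|^{-2})$ on compact sets.

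Define
$$
K_ja=\kappa_j\,\p_tv,\qquad\text{where }(v(t),\p_tv(t))=Z_j(t)a .
$$
With $(\tau_sw)(t)=w(t-s)$ we have $K_jZ_j(-s)=\tau_sK_j$.

\begin{lemma}\label{lem:KM}
The operator $K_j:\E\to\HH_j$ is bounded, and $K_jK_j^*$ is convolution in time with $\kappa_j\cos(tP_j)\kappa_j$. The strong limit
$$
M=\lim_{t\to+\infty}Z_2(-t)Z_1(t)
$$
exists. It is unitary from $(\E,\norm\cdot_1)$ onto $(\E,\norm\cdot_2)$, and $MZ_1(t)=Z_2(t)M$.
\end{lemma}
\begin{proof}
For $h\in\HH_j$ compactly supported in time, $K_j^*h=\int Z_j(-s)(0,\kappa_jh(s))\,ds$. Hence
$$
\norm{K_j^*h}_j^2=\iint\pair{\kappa_j\cos((t-s)P_j)\kappa_jh(s),h(t)}ds\,dt .
$$
By Theorem \ref{th:LED}, the norm of $\kappa_j\cos(tP_j)\kappa_j$ on $L^2$ is integrable in $t$. This proves the first statement.

For $a\in C_0^\infty(\R^n)^2$, the derivative of $Z_2(-t)Z_1(t)a$ is $Z_2(-t)(0,(\Delta_1-\Delta_2)v(t))$, which has norm $O(t^{-2})$. The operators $Z_2(-t)Z_1(t)$ are uniformly bounded, so the limit exists on all of $\E$. It is isometric because the two energies differ only in $B$. Exchanging the indices gives its inverse, and the intertwining relation follows from the definition.
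\end{proof}

Thus $Ma=b$ exactly when $Z_1(t)a-Z_2(t)b\to0$ as $t\to+\infty$. In other words, $M$ pairs the waves in the two media that send the same signal to infinity.

\begin{lemma}\label{lem:G}
The space $\G(\X,\infty)$ is the same for all non-empty open $\X\subset\R^n\setminus\overline B$. It contains $(\chi_0K_1a,\chi_0K_2Ma)$ for every $a\in\E$.
\end{lemma}
\begin{proof}
Let $(h_1,h_2)\in\HH_1\oplus\HH_2$, and let $z_j$ solve $\Box_jz_j=\chi_0\kappa_jh_j$ with $z_j=0$ for $t<0$. Then $(h_1,h_2)\perp\G(\X,\infty)$ if and only if $z_1+z_2=0$ on $\R\times\X$. The sum solves the Euclidean wave equation on $\R\times(\R^n\setminus\overline B)$. By Holmgren's theorem, it vanishes on $\R\times\X$ if and only if it vanishes on this whole set. This proves the first claim.

Assume that it does vanish, and put $c_j=K_j^*(\chi_0h_j)$. By Duhamel's formula, the Cauchy data of $z_j$ at time $t$ are
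$$
Z_j(t)K_j^*(1_{(-\infty,t)}\chi_0h_j)=Z_j(t)c_j+o(1),\qquad t\to+\infty .
$$
So the energy of $Z_1(t)c_1+Z_2(t)c_2$ outside $B$ tends to zero. The energy inside $B$ does too, by local energy decay. Hence $c_2=-Mc_1$, and
$$
\pair{\chi_0K_1a,h_1}+\pair{\chi_0K_2Ma,h_2}=\pair{a,c_1}_1-\pair{Ma,Mc_1}_2=0 .
$$
Since $\G(\X,\infty)$ is closed, the second claim follows.
\end{proof}

\section{The stochastic inverse problem at high frequencies}\label{sec:high}

In this section we assume that $\X$ and $T<\infty$ are as in Theorem \ref{th:finite}, and that conclusion (b) of Lemma \ref{lem:FH} holds. By Lemma \ref{lem:G}, this also covers the situation of Theorem \ref{th:main} when the laws are not singular.

Let $\pi:T^*\R^n\setminus0\to\R^n$ be the projection, and let $\varphi_j^t$ be the Hamilton flow of $|\xi|_{g_j}$. Call $(x,\xi)$ \emph{outgoing} if $x\notin B$ and $x\cdot\xi\ge0$. On such covectors both flows are Euclidean for $t\ge0$. Every orbit becomes outgoing after a locally bounded time. Therefore
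$$
\Phi=\varphi_2^{-t}\circ\varphi_1^t,\qquad t\text{ large},
$$
is a well defined diffeomorphism of $T^*\R^n\setminus0$. It commutes with positive dilations of the fibres and preserves the form $\xi\cdot dx$. It carries $|\xi|_{g_1}$ to $|\xi|_{g_2}$, conjugates the two flows, and fixes the outgoing covectors. Put $f_j=\kappa_j^2$.

\begin{proposition}\label{prop:symbol}
We have $f_2\circ\pi\circ\Phi=f_1\circ\pi$.
\end{proposition}
\begin{proof}
An orbit of $\varphi_1^t$ that does not pass over $B$ is fixed by $\Phi$, and both sides vanish on it. Let $\zeta(t)$ be any other orbit, parametrized so that $\gamma_1=\pi\zeta$ leaves $\overline B$ at $t=0$. Put $\gamma_2=\pi\Phi\zeta$. Then $\gamma_1=\gamma_2$ for $t\ge0$, and $D=f_1\circ\gamma_1-f_2\circ\gamma_2$ is supported in $[-L,0]$. We must show that $D=0$.

Fix $0\le s<T$. Take $\epsilon>0$ so small that $s+3\epsilon<T$ and $\gamma_1((0,3\epsilon))\subset\X$. Let $w_{j,m}$ be Gaussian beams for $\Box_j$ along $t\mapsto\gamma_j(t-s)$, as in Theorem \ref{th:beam}. We choose them so that for $s+\epsilon\le t\le s+2\epsilon$ they coincide and are supported in $\X$. Let $\theta\in C^\infty(\R)$ equal $1$ for $t\le s+\epsilon$ and $0$ for $t\ge s+2\epsilon$. Then
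$$
F_m=[\p_t^2,\theta]w_{j,m}\in C_0^\infty((0,T)\times\X)
$$
does not depend on $j$. By the energy estimate, $v_j^{F_m}-\theta w_{j,m}\to0$ in $L^2((0,\infty)\times\R^n)$. The functions $\chi_0\kappa_jv_j^{F_m}$ are therefore bounded in $\HH_j$ and concentrate on a curve, so they tend weakly to zero. Their squared norms tend to $\int\chi_0^2(t+s)f_j(\gamma_j(t))\,dt$. Lemma \ref{lem:FH}(b) gives
$$
H(s):=\int\chi_0^2(t+s)D(t)\,dt=0,\qquad 0\le s<T .
$$
Now $H(s)=0$ for $s\le0$, and $H$ is constant for $s\ge L+1$. So $H\equiv0$. The derivative $H'$ is the convolution of $D(-\,\cdot)$ with $(\chi_0^2)'$, a compactly supported distribution of total mass one. Both Fourier transforms are entire, and the second is not zero. Hence $D=0$.
\end{proof}

A canonical transformation that conjugates two geodesic flows need not preserve fibres. The next lemma shows that carrying one function on the base to another forces it to do so, wherever that function is not locally constant. Let
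$$
Y_j=\{df_j\ne0\},\qquad S_j=\overline{Y_j}.
$$
The zeros of $\kappa_j$ are nowhere dense in $\{d\kappa_j\neq0\}$, so $S_j=\supp(d\kappa_j)$.

\begin{lemma}\label{lem:fibre}
There is a diffeomorphism $\psi$ from a neighbourhood of $S_1$ onto a neighbourhood of $S_2$ such that $\psi(Y_1)=Y_2$, $\psi(S_1)=S_2$ and
\begin{equation}\label{eq:lift}
\Phi(x,\xi)=\big(\psi(x),d\psi(x)^{-T}\xi\big),\qquad x\in S_1 .
\end{equation}
On $S_1$ we have $\psi^*g_2=g_1$ and $f_2\circ\psi=f_1$. Moreover
\begin{equation}\label{eq:dist}
d_1(x,z)=d_2(\psi(x),z),\qquad x\in S_1,\ z\notin\overline B .
\end{equation}
\end{lemma}
\begin{proof}
Fix $\xi_0\ne0$ and define the smooth map $\psi(x)=\pi\Phi(x,\xi_0)$ on $\R^n$.

The integral curves of the Hamilton field of $f_j\circ\pi$ are the lines $s\mapsto(x,\xi-s\,df_j(x))$, and they stay in one fibre. Since $\Phi$ is symplectic, Proposition \ref{prop:symbol} shows that it maps such curves for $j=1$ to such curves for $j=2$. Let $x\in Y_1$, and let $\xi$ not be parallel to $df_1(x)$. Using homogeneity we get, for $s>0$,
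$$
\pi\Phi(x,\xi)=\pi\Phi\big(x,\xi+s\,df_1(x)\big)=\pi\Phi\big(x,s^{-1}\xi+df_1(x)\big).
$$
Let $s\to\infty$. We see that $\pi\Phi(x,\xi)$ does not depend on $\xi$. By continuity, $\pi\Phi(x,\xi)=\psi(x)$ for all $x\in S_1$ and $\xi\ne0$.

Write $\Phi(x,\xi)=(\psi(x),\eta)$. Since $\Phi$ preserves $\xi\cdot dx$, we have $d\psi(x)^T\eta=\xi$ over the open set $Y_1$, and by continuity over $S_1$. As $\xi$ is arbitrary, $d\psi(x)$ is invertible, and \eqref{eq:lift} follows. Since $\Phi$ preserves the lengths of covectors, $\psi^*g_2=g_1$ on $S_1$. Proposition \ref{prop:symbol} gives $f_2\circ\psi=f_1$ there. It also shows that $\Phi$ maps $\pi^{-1}(Y_1)=\{d(f_1\circ\pi)\ne0\}$ onto $\pi^{-1}(Y_2)$. The map $\Phi$ is injective and sends each fibre over $S_1$ onto a whole fibre. Hence $\psi$ is a bijection $Y_1\to Y_2$ and $S_1\to S_2$. A smooth map that is injective and has invertible differential on a compact set is a diffeomorphism near that set.

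Finally, a $g_1$-geodesic from $x\in S_1$ to $z\notin\overline B$ is outgoing at $z$. So $\Phi$ turns it into a $g_2$-geodesic of the same length from $\psi(x)$ to $z$. The same holds for $\Phi^{-1}$, and \eqref{eq:dist} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}]
The first claim is contained in Lemma \ref{lem:fibre}. Suppose that $S_1=\overline B$. Over a point of $\p B$, the map $\Phi$ is linear in $\xi$ by \eqref{eq:lift}, and it fixes a half space of covectors. So it is the identity over $\p B$. Any covector over $\R^n\setminus\overline B$ either lies on a line that misses $B$, or is joined to a covector over $\p B$ by a straight segment outside $B$. Hence $\Phi$ is the identity over $\R^n\setminus B$. Now \eqref{eq:lift} holds on all of $\R^n$, and $\Psi=\psi$ has the required properties.
\end{proof}

\section{Reduction to a deterministic problem}\label{sec:reduction}

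From now on we assume that \eqref{eq:hyp} holds and that $\mu_1^\infty$ and $\mu_2^\infty$ are not mutually singular.

The compact sets $S_1$ and $S_2$ are homeomorphic. By the Jordan separation theorem in its general form \cite[\S5]{De}, their complements have the same number of components. So both complements are connected. As $\kappa_j$ is locally constant off $S_j$, we get $\supp\kappa_j=S_j$.

We use $\psi$ to identify small neighbourhoods of $S_1$ and $S_2$. We then have one compact set $S$ in one bounded open set $O$, and two metrics defined near $\overline O$. A smooth function that vanishes on $S$ vanishes there to infinite order, because $S$ is the closure of an open set. This has two consequences. The coefficients of $\Delta_1$ and $\Delta_2$ agree on $S$. Also, by \cite[Thm.~2.3.3]{H},
\begin{equation}\label{eq:flat}
\text{a distribution supported in $S$ kills every smooth function vanishing on $S$.}
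\end{equation}
Both the law and the conclusion of Theorem \ref{th:main} depend only on $\kappa_2^2$. So we may assume that $\kappa_1=\kappa_2=:\kappa$ on $O$.

Let $\V_j$ be the closure of $K_j\E$ in $L^2(\R\times S)$.

\begin{proposition}\label{prop:U}
There is a unitary operator $U:\V_1\to\V_2$ with $UK_1=K_2M$. It commutes with the translations $\tau_s$. An element $w\in\V_1$ vanishes for $t>s$ if and only if $Uw$ does.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:G}, applied to $Z_1(-s)a$, the pair $(\chi_0\tau_sK_1a,\chi_0\tau_sK_2Ma)$ belongs to $\G(\X,\infty)$. As $s\to+\infty$ it tends weakly to zero, and the norms of its components tend to $\norm{K_1a}$ and $\norm{K_2Ma}$. These are equal by Lemma \ref{lem:FH}(b). So $U$ is well defined and unitary, and it clearly commutes with $\tau_s$.

By Lemma \ref{lem:FH}(a) and density, $\chi_0(\cdot-r)w=0$ if and only if $\chi_0(\cdot-r)Uw=0$. Let $t_*$ be the infimum of the essential support of $\chi_0$. Then $w$ vanishes for $t>s$ if and only if $\chi_0(\cdot-r)w=0$ for all $r\ge s-t_*$. The last claim follows.
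\end{proof}

Our aim is to show that $U$ is the identity. We first check that $\V_j$ does not depend on the medium outside $S$. This is where the connectedness of the complement enters.

\begin{lemma}\label{lem:Runge}
The spaces $\V_1$ and $\V_2$ coincide. The common space $\V$ has the following properties.
\begin{enumerate}
\item[(a)] Let $p\in L^2(\R;H^2(O))$. Suppose that $\p_t^2(p|_S)=(\Delta_1p)|_S$ as $L^2(S)$-valued distributions in $t$. Then $\kappa p\in\V$.
\item[(b)] The elements of $\V$ that vanish for large $t$ are dense in $\V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\hat h(k)=\int e^{ikt}h(t)\,dt$, and let $R_j(k)=(-\Delta_j-(k+i0)^2)^{-1}$ for real $k\ne0$. We refer to \cite{DZ} for the limiting absorption principle and Rellich's theorem. Between compactly supported cutoffs we have $\int_0^\infty e^{ikt}\cos(tP_j)\,dt=-ikR_j(k)$. So Lemma \ref{lem:KM} gives
$$
\norm{K_j^*h}_j^2=\frac1\pi\int k\operatorname{Im}\big\langle R_j(k)\kappa\hat h(k),\kappa\hat h(k)\big\rangle\,dk,\qquad h\in L^2(\R\times S).
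$$
By Green's formula, the integrand is a positive multiple of the squared norm of the far field pattern of $z=R_j(k)\kappa\hat h(k)$. If it is zero, then $z=0$ outside $B$ by Rellich's theorem. Unique continuation in the connected set $\R^n\setminus S_j$ then gives $z\in H^2_S$, the space of $H^2$ functions supported in $S$. Conversely, a compactly supported solution of $(-\Delta_j-k^2)z=\kappa\hat h(k)$ is the outgoing one, and its far field is zero. Therefore
\begin{equation}\label{eq:nonrad}
h\perp\V_j\iff\kappa\hat h(k)\in(\Delta_j+k^2)H^2_S\ \text{ for almost every }k .
\end{equation}
Since $\Delta_1=\Delta_2$ on $H_S^2$, we conclude that $\V_1=\V_2$.

Let $p$ be as in (a). Then $(\Delta_1+k^2)\hat p(k)=0$ on $S$ for almost every $k$. If $\kappa\hat h(k)=(\Delta_1+k^2)z$ with $z\in H^2_S$, then
$$
\big\langle\kappa\hat p(k),\hat h(k)\big\rangle=\big\langle(\Delta_1+k^2)\hat p(k),z\big\rangle=0 .
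$$
So $\kappa p$ is orthogonal to $\V^\perp$, which proves (a).

For (b), let $b\in C_0^\infty(\R^n\setminus S_1)$ and $p=1_{\{t<0\}}\cos(tP_1)b$. Near $S$ this function vanishes for small $|t|$, so (a) applies to it. We have $\hat p(k)=ikR_1(-k)b$. Suppose that $w\in\V$ is orthogonal to all the translates of all these functions $\kappa p$. Then $\langle R_1(k)\kappa\hat w(k),b\rangle=0$ for almost every $k$. Let $b$ run through a countable set that is dense in $L^2(\R^n\setminus S_1)$. We find that $R_1(k)\kappa\hat w(k)\in H^2_S$ for almost every $k$. By \eqref{eq:nonrad}, $w\perp\V$, and so $w=0$.
\end{proof}

Let $\V^s$ be the space of elements of $\V$ that vanish for $t>s$. By Lemma \ref{lem:Runge}(b), Theorem \ref{th:LP} applies. It gives a Hilbert space $N$ and a unitary map
$$
J:\V\to L^2(\R;N),\qquad J\tau_s=\tau_sJ,\qquad J\V^s=L^2((-\infty,s);N).
$$
In the language of prediction theory, $N$ is the space of innovations. By Proposition \ref{prop:U}, the unitary operator $JUJ^{-1}$ maps each $L^2((-\infty,s);N)$ onto itself. So it commutes with multiplication by every $1_{(-\infty,s)}$, and is therefore multiplication by an operator valued function of $t$. It also commutes with translations, so this function is constant. Thus there is a unitary operator $U_0$ on $N$ with
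\begin{equation}\label{eq:U0}
(JUw)(t)=U_0\,(Jw)(t).
\end{equation}

If $w\in\V\cap H^1(\R;L^2(S))$, then $Jw\in H^1(\R;N)$, and we can define
$$
\ell(w)=(Jw)(0)\in N,\qquad \norm{\ell(w)}\le\norm w_{H^1(\R;L^2(S))} .
$$
In particular $a\mapsto\ell(K_ja)$ is continuous on $\E^1$. Although $J$ is not local, this map is.

\begin{lemma}\label{lem:local}
Let $a^{(1)},a^{(2)}\in C_0^\infty(\R^n)^2$ agree near $S$ under our identification. Then $\ell(K_1a^{(1)})=\ell(K_2a^{(2)})$.
\end{lemma}
\begin{proof}
Let $v_j$ be the $g_j$-wave with data $a^{(j)}$, and put $p=\p_tv_1-\p_tv_2$ on $\R\times O$. All derivatives of $p$ are square integrable. Because $\Delta_1$ and $\Delta_2$ agree on $S$, we have $\Box_1p=0$ on $\R\times S$ and $p=\p_tp=0$ on $\{0\}\times S$. Hence both truncations $p_\pm=1_{\{\pm t>0\}}p$ satisfy the hypothesis of Lemma \ref{lem:Runge}(a), and $\kappa p_\pm\in\V\cap H^1(\R;L^2(S))$.

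Now $\kappa p_-\in\V^0$, so $J(\kappa p_-)$ vanishes for $t>0$. The function $\kappa p_+$ is orthogonal to $\V^0$, since it vanishes for $t<0$. So $J(\kappa p_+)$ vanishes for $t<0$. Both $J(\kappa p_\pm)$ are continuous, and hence $\ell(\kappa p_\pm)=0$. Adding the two gives $\ell(\kappa p)=0$.
\end{proof}

\begin{proposition}\label{prop:beta}
For each $\nu\in N$ there is a pair of distributions $\beta_\nu\in H^{-2}\times H^{-1}$, supported in $S$, such that
\begin{equation}\label{eq:beta}
\beta_\nu(Ma)=\beta_{U_0^*\nu}(a),\qquad a\in C_0^\infty(O)^2 .
\end{equation}
The map $\nu\mapsto\beta_\nu$ is conjugate linear, bounded and injective.
\end{proposition}
\begin{proof}
For $a\in C_0^\infty(O)^2$ put $\beta_\nu(a)=\pair{\ell(K_1a),\nu}_N$. Then $|\beta_\nu(a)|\le C\norm\nu\norm a_{H^2\times H^1}$. Lemma \ref{lem:local} with $a^{(2)}=0$ shows that $\beta_\nu$ is supported in $S$. Let $\vartheta\in C_0^\infty(O)$ equal $1$ near $S$. The same lemma gives
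\begin{equation}\label{eq:beta2}
\pair{\ell(K_ja),\nu}_N=\beta_\nu(\vartheta a),\qquad j=1,2,
\end{equation}
for $a\in C_0^\infty(\R^n)^2$. Since $n\ge3$, the Sobolev inequality shows that $a\mapsto\vartheta a$ is continuous from $\E^1$ to $H^2\times H^1$. So \eqref{eq:beta2} holds for all $a\in\E^1$.

If $a\in C_0^\infty(O)^2$, then $Ma$ lies in every $\E^p$ and is smooth. By \eqref{eq:U0},
$$
\ell(K_2Ma)=\ell(UK_1a)=U_0\,\ell(K_1a),
$$
and \eqref{eq:beta} follows. Finally, suppose that $\beta_\nu=0$. Applying \eqref{eq:beta2} to $Z_1(t)a$ gives $\pair{(JK_1a)(t),\nu}_N=0$ for all $t$ and all $a\in\E^1$. The functions $JK_1a$ are dense in $L^2(\R;N)$, so $\nu=0$.
\end{proof}

\section{The deterministic inverse problem}\label{sec:det}

\subsection{The operator $M$ in the source region}
We show that on $S$ the operator $M$ is the identity up to terms of lower order.

\begin{lemma}\label{lem:smooth}
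Let $B'\supset\overline B$ be a ball centred at the origin. For large $t_0$, the operator $M-Z_2(-t_0)Z_1(t_0)$, acting on $C_0^\infty(B')^2$, has a smooth kernel.
\end{lemma}
\begin{proof}
Call a quantity depending linearly on $a\in C_0^\infty(B')^2$ \emph{negligible} if, for every $p$, its norm in $\E^p$ is at most $C_p\norm a_{H^{-p}}$. The operators $M$ and $Z_j(t)$ are bounded on $\E^p$, uniformly in $t$. Since $M=Z_2(-t_0)MZ_1(t_0)$, it is enough to prove that $(M-I)Z_1(t_0)a$ is negligible.

Choose $\vartheta,\vartheta_1\in C_0^\infty(B')$ with $\vartheta=1$ near $\overline B$ and $\vartheta_1=1$ near $\supp\vartheta$. Take $t_0$ so large that every unit speed $g_1$-geodesic starting in $\overline{B'}$ is outside $\overline{B'}$ at time $t_0$. By propagation of singularities, $\vartheta_1Z_1(t_0)a$ is negligible. It remains to treat $e=(1-\vartheta_1)Z_1(t_0)a$.

Let $v_0$ be the Euclidean wave with data $e$. If $a$ is a distribution supported in $\overline{B'}$, then for $t\geq0$ the singularities of $v_0$ follow the continuations of the geodesics above, and they avoid $\overline{B'}$. So for bounded $t\ge0$, every derivative of $v_0$ on $\supp\vartheta$ is at most $C\norm a_{H^{-p}}$, for every $p$. The support of $e$ lies in a fixed compact set. So for large $t$ the Euclidean fundamental solution gives the same bound with an extra factor $t^{1-n}$. Put $r=[\Delta,\vartheta]v_0$, where $\Delta$ is the Euclidean Laplacian. It follows that
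$$
c_j=\int_0^\infty Z_j(-s)(0,r(s))\,ds,\qquad j=1,2,
$$
are negligible. For both values of $j$ we have $\Box_j((1-\vartheta)v_0)=r$, and $(1-\vartheta)v_0$ has initial data $e$. Its data at time $t$ are thus $Z_j(t)(e+c_j)+o(1)$ as $t\to+\infty$. Hence $M(e+c_1)=e+c_2$, and $(M-I)e=c_2-Mc_1$ is negligible.
\end{proof}

\begin{proposition}\label{prop:Q}
After shrinking $O$, there is a $2\times2$ matrix $Q$ of pseudodifferential operators on $O$ such that
\begin{equation}\label{eq:Q}
Ma=a+Qa\quad\text{on }S,\qquad a\in C_0^\infty(O)^2,
\end{equation}
and $Q$ maps $H^{s+1}_{\rm comp}\times H^{s}_{\rm comp}$ to $H^{s+2}_{\rm loc}\times H^{s+1}_{\rm loc}$ for every $s\in\R$.
\end{proposition}
\begin{proof}
We write $\equiv$ for equality modulo operators with smooth kernels. Such operators can be absorbed in $Q$. By Lemma \ref{lem:smooth} we may replace $M$ by $Z_2(-t_0)Z_1(t_0)$. By finite speed of propagation we may compute this operator on a large torus, with the metric $g_j$ in $B$ and the flat metric elsewhere. There $P_j$ is an elliptic pseudodifferential operator, and we write $P_j^{-1}$ for a parametrix.

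Put $a_\pm=\frac12(a_0\pm iP_1^{-1}a_1)$. Up to a smoothing term, the $g_1$-wave with data $a$ is $e^{-itP_1}a_++e^{itP_1}a_-$. At time $t_0$ its singularities lie outside $\overline B$, where $P_1$ and $P_2$ have the same full symbol. Let
$$
M_\pm=e^{\pm it_0P_2}e^{\mp it_0P_1}.
$$
Then $P_2M_\pm a_\pm\equiv M_\pm P_1a_\pm$, and
\begin{equation}\label{eq:Mpm}
Ma\equiv\big(M_+a_++M_-a_-,\ -iM_+P_1a_++iM_-P_1a_-\big).
\end{equation}
If $M_\pm$ are replaced by $I$, the right side becomes $a$, again up to a smoothing term. Also $M_-$ is the complex conjugate of $M_+$. So it suffices to find a pseudodifferential operator $Q_+$ of order $-1$ with $M_+u=u+Q_+u$ on $S$ for $u\in C_0^\infty(O)$.

By Theorem \ref{th:FIO}, near $S$ the operator $M_+$ is a Fourier integral operator of order zero associated with the graph of $\Phi$. In our identification, \eqref{eq:lift} says that $\Phi$ is the identity over $S$. So is its differential, since the interior of $S$ is dense in $S$. Write $(x,\xi)=\Phi(y,\eta)$. For $x$ near $S$, we can use $(x,\eta)$ as coordinates on the graph. The function $G(x,\eta)=y\cdot\eta$ satisfies $dG=\xi\cdot dx+y\cdot d\eta$, so it is a generating function. Hence, by \cite[Prop.~25.3.3]{H},
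$$
M_+u(x)\equiv(2\pi)^{-n}\int e^{iG(x,\eta)}b(x,\eta)\,\mathcal Fu(\eta)\,d\eta ,
$$
where $\mathcal F$ is the spatial Fourier transform and $b$ is a classical symbol of order zero. For $x\in S$ we have $G(x,\eta)=x\cdot\eta$, so on $S$ the integral equals $b(x,D)u$. It remains to show that the principal part $b_0$ equals $1$ over $S$. We can then take for $Q_+$ the contribution of the lower order terms.

Over the interior of $S$, the operator $M_+$ is pseudodifferential with principal symbol $b_0$. The two volume densities agree on $S$ and outside $B$, so passing to half-densities does not change $b_0$. By Theorem \ref{th:FIO}(a), $b_0$ is locally constant there and $|b_0|=1$. The fibres $\R^n\setminus0$ are connected. So we only need, for each interior point $y$ of $S$, one covector $\eta$ with $b_0(y,\eta)>0$.

Since $(\R^n,g_1)$ is complete and not compact, some $(y,\eta)$ generates a geodesic that is minimizing for all positive times. By \eqref{eq:dist}, the same is true for the $g_2$-geodesic generated by $\Phi(y,\eta)$. At time $t_0$ both are at one point $z\notin\overline B$, which lies in neither cut locus of $y$. By \eqref{eq:dist} again, $d_1=d_2$ near $(z,y)$. We now apply Theorem \ref{th:FIO}(b) to both sides of $e^{-it_0P_2}M_+=e^{-it_0P_1}$ and compare the leading amplitudes. This gives
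$$
\Theta_2(z,y)^{-1/2}\,b_0(y,\eta)=\Theta_1(z,y)^{-1/2},
$$
so $b_0(y,\eta)>0$. Thus $b_0=1$ over the interior of $S$, and over all of $S$ by continuity.
\end{proof}

\subsection{The innovations coincide}

\begin{proposition}\label{prop:id}
We have $U_0=I$, and hence $K_2M=K_1$.
\end{proposition}
\begin{proof}
Let $\mathcal D^s$ be the space of pairs in $H^{s-1}\times H^s$ that are supported in $S$. The transpose $Q^t$ maps $\mathcal D^s$ continuously to $H^s_{\rm loc}\times H^{s+1}_{\rm loc}$. By \eqref{eq:flat} and \eqref{eq:Q}, every pair of distributions $\beta$ supported in $S$ satisfies
\begin{equation}\label{eq:transp}
\beta(Ma)=\beta(a)+(Q^t\beta)(a),\qquad a\in C_0^\infty(O)^2 .
\end{equation}
In particular, \eqref{eq:beta} becomes
\begin{equation}\label{eq:QU}
Q^t\beta_\nu=\beta_{(U_0^*-I)\nu}.
\end{equation}
Let $\mathcal B$ be the closure of $\{\beta_\nu:\nu\in N\}$ in $\mathcal D^{-1}$. By \eqref{eq:QU}, $Q^t$ maps $\mathcal B$ to itself. It is compact on $\mathcal B$, because it gains one derivative.

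Suppose that $U_0\ne I$. Then for some $\delta>0$ there is $\nu\ne0$ in the spectral subspace of $U_0^*$ belonging to $\{z:|z-1|\ge\delta\}$. For each $p$ we can write $\nu=(U_0^*-I)^p\nu_p$ with $\norm{\nu_p}\le\delta^{-p}\norm\nu$. Hence
$$
0<\norm{\beta_\nu}\le C\,\delta^{-p}\,\big\|(Q^t)^p\big\|_{\mathcal B\to\mathcal B},\qquad p=1,2,\dots
$$
So the spectral radius of $Q^t$ on $\mathcal B$ is at least $\delta$. Being compact, $Q^t$ has an eigenvalue $\lambda\ne0$.

Let $E$ be the space of all pairs of distributions $\beta$ supported in $S$ with $Q^t\beta=\lambda\beta$. We have just seen that $E\ne0$. Since $Q^t$ gains a derivative, the elements of $E$ are smooth, and $E$ is finite dimensional. By \eqref{eq:transp}, a pair $\beta$ supported in $S$ lies in $E$ if and only if
$$
\beta(Ma)=(1+\lambda)\beta(a),\qquad a\in C_0^\infty(O)^2 .
$$
For $\beta\in E$ let $\beta'=\beta\circ A_1$. This pair is supported in $S$, and it equals $\beta\circ A_2$ by \eqref{eq:flat}. Therefore
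$$
\beta'(Ma)=\beta(A_2Ma)=\beta(MA_1a)=(1+\lambda)\beta'(a).
$$
Thus $\beta\mapsto\beta\circ A_1$ maps $E$ to itself, and so it has an eigenvector $\beta=(\beta^0,\beta^1)$, with eigenvalue $\sigma$, say. Identifying distributions with functions by means of $dV_1$, we get
$$
\beta^0=\sigma\beta^1,\qquad \Delta_1\beta^1=\sigma^2\beta^1 .
$$
But $\beta^1$ has compact support, so it is zero by unique continuation. Then $\beta=0$, which is a contradiction.
\end{proof}

\subsection{Recovery of the metric and the source}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that the laws are not mutually singular. Since $M$ is unitary, Proposition \ref{prop:id} gives $K_1K_1^*=K_2K_2^*$. By Lemma \ref{lem:KM}, this means that
$$
\kappa\cos(tP_1)\kappa=\kappa\cos(tP_2)\kappa,\qquad t\in\R .
$$
Integrating in $t$, we see that $\psi$ intertwines the local source-to-solution maps of $g_1$ and $g_2$ on the open sets $\{\kappa_1\ne0\}$ and $\{\kappa_2\ne0\}$. Theorem \ref{th:HLOS} gives an isometry $\Psi:(\R^n,g_1)\to(\R^n,g_2)$ that agrees with $\psi$ on a non-empty open set $D\subset\{\kappa_1\ne0\}$.

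Write $\Psi_*a=a\circ\Psi^{-1}$. We claim that $M=\Psi_*$. Let $a\in C_0^\infty(\R^n)^2$, and let $v$ be the $g_2$-wave with data $Ma-\Psi_*a$. Since $K_2M=K_1$, we have $\p_tv=0$ on $\R\times\psi(D)$. By unique continuation \cite{T}, $\p_tv=0$ everywhere. So $v$ is harmonic and has finite energy, and its data are zero in $\E$. This proves the claim.

Now evaluate $K_1a=K_2\Psi_*a$ at $t=0$ with $a=(0,a_1)$, and take $L^2$ norms. We obtain
$$
\int\kappa_1^2\,|a_1|^2\,dV_1=\int(\kappa_2^2\circ\Psi)\,|a_1|^2\,dV_1
$$
for all test functions $a_1$. Hence $\kappa_2^2\circ\Psi=\kappa_1^2$.

Finally, let $x\notin\overline B$. Choose compactly supported data $a$ with singular support $\{x\}$, such that the corresponding wave is singular along a single ray which is outgoing at $x$. For $t\geq0$ this ray is the same for the two metrics. By Lemma \ref{lem:smooth} and propagation of singularities, $Ma$ has singular support $\{x\}$. The singular support of $\Psi_*a$ is $\{\Psi(x)\}$. So $\Psi(x)=x$, and the models are isometric.
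\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:single}]
By Theorem \ref{th:main} the laws are pairwise singular. There are countably many of them, so they are carried by pairwise disjoint measurable sets $\mathcal A_i$. Each law is invariant under $u\mapsto-u$, so we may replace $\mathcal A_i$ by $\mathcal A_i\cap(-\mathcal A_i)$. The correlations determine $u\otimes u=\lim_{T\to0}C_T$. They therefore determine the record up to sign, and hence the set $\mathcal A_i$ that contains it.
\end{proof}

\begin{remark}\label{rem:onset}
The observer need not know when the noise begins. Suppose that in model $j$ the function $\chi_0(t)$ is replaced by $\chi_0(t-s_j)$ with $s_j\ge0$, and put $c=s_2-s_1$. The proof of Theorem \ref{th:main} goes through with $Z_2(c)M$ and $\varphi_2^c\circ\Phi$ in place of $M$ and $\Phi$, and with $d_2+c$ in place of $d_2$ in \eqref{eq:dist}. Its last paragraph gives $\Psi(x)=x+c\,\xi/|\xi|$ for all outgoing $(x,\xi)$ with $|x|$ large. This forces $c=0$, and the conclusion is the same as before.
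\end{remark}

\section{Appendix}

This appendix states the known results used above. The first is the dichotomy for Gaussian measures, see \cite[\S2.7 and \S6.4]{B}.

\begin{theorem}[Feldman, H\'ajek]\label{th:FH}
Let $\mu_1$ and $\mu_2$ be centred Gaussian measures on the distributions on an open set, with variance forms $q_1$ and $q_2$ on the real test functions. If they are not mutually singular, then $C^{-1}q_1\le q_2\le Cq_1$ for some $C>0$. Moreover, $q_2-q_1$ is then the form of a Hilbert--Schmidt operator on the Hilbert space defined by $q_1$.
\end{theorem}

The next statement is a weak form of Vainberg's decay estimate \cite{V}, see also \cite[Thm.~4]{HLOS}.

\begin{theorem}[Local energy decay]\label{th:LED}
Let $n\ge3$, let $g$ be a non-trapping metric on $\R^n$ that is Euclidean outside a compact set, and let $K\subset\R^n$ be compact. For data $a$ supported in $K$, the energy of $Z(t)a$ in $K$ is at most $C(1+|t|)^{-4}\norm a^2$.
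\end{theorem}

\begin{theorem}[Gaussian beams \cite{R}]\label{th:beam}
Let $\gamma$ be a unit speed geodesic defined on a compact interval $I$. There are smooth functions $w_m$ on $I\times\R^n$, supported in any prescribed neighbourhood of the graph of $\gamma$, such that $(\p_t^2-\Delta_g)w_m\to0$ in $L^2$ and $|w_m(t)|^2dV_g\to\delta_{\gamma(t)}$ weakly, uniformly in $t$. The construction uses only ordinary differential equations along $\gamma$. So if two geodesics agree on a subinterval, and their metrics agree near the common arc, then the two beams can be chosen to agree on that subinterval.
\end{theorem}

Part (a) of the following theorem is in \cite{DG} and \cite[Thm.~29.1.1]{H}, the subprincipal symbol being zero. Part (b) is the leading term of the Hadamard parametrix \cite[\S17.4]{H}.

\begin{theorem}[The half-wave group]\label{th:FIO}
Let $P=(-\Delta_g)^{1/2}$ on a closed Riemannian manifold. Then $e^{-itP}$ is a Fourier integral operator of order zero, associated with the graph of the geodesic flow at time $t$.
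\begin{enumerate}
\item[(a)] On half-densities, its principal symbol is the symplectic half-density times a locally constant section of the Maslov bundle of modulus one.
\item[(b)] Let $t=d(z_0,y_0)>0$, with $z_0$ outside the cut locus of $y_0$. Near $(z_0,y_0)$ the kernel is, up to a smooth function,
$$
\int_1^\infty e^{i\sigma(d(z,y)-t)}\sigma^{(n-1)/2}\big(c_n\Theta(z,y)^{-1/2}+r(z,y,\sigma)\big)\,d\sigma .
$$
Here $\Theta>0$ is the Jacobian of the exponential map, $r$ is a symbol of order $-1$, and $c_n\ne0$ depends only on $n$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Translation representation {\cite[Ch.~II]{LP}}]\label{th:LP}
Let $\tau_s$ be a strongly continuous unitary group on a separable Hilbert space $\V$, and let $\V^0$ be a closed subspace. Suppose that the spaces $\tau_s\V^0$ increase with $s$, have intersection $\{0\}$, and have dense union. Then there are a Hilbert space $N$ and a unitary map $\V\to L^2(\R;N)$ that turns $\tau_s$ into translation by $s$ and maps $\V^0$ onto $L^2((-\infty,0);N)$.
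\end{theorem}

\begin{theorem}[{\cite[Thm.~2]{HLOS}}]\label{th:HLOS}
Let $\X_1$ and $\X_2$ be non-empty open subsets of two complete connected Riemannian manifolds of dimension at least two. Let $\Lambda_j$ send $F\in C_0^\infty((0,\infty)\times\X_j)$ to the restriction to $(0,\infty)\times\X_j$ of the wave with source $F$ and zero initial data. If a diffeomorphism $\phi:\X_1\to\X_2$ intertwines $\Lambda_1$ and $\Lambda_2$, then the manifolds are isometric.
\end{theorem}

The isometry constructed in \cite[\S5]{HLOS} matches points that have the same distances to the points of a small open subset of $\X_1$, identified with its image under $\phi$. In particular, it agrees with $\phi$ on that subset.

\end{document}
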